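\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bi}{Bin}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\PN}{\mathcal{P}_n}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\NK}{[n]^{(k)}}
\let\emptyset\varnothing

\begin{document}

\title{On the size of symmetric intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

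\begin{abstract}
Babai asked for the largest size $s(n,k)$ of an intersecting family of $k$-element subsets of $\{1,2,\dots,n\}$ that is invariant under a transitive group. We determine the order of magnitude of $\log(\binom nk/s(n,k))$ for every $k\le n/2$ for which a nonempty such family exists. We also find its asymptotic value outside three transitional windows; for instance, $s(n,k)=n^{1-\log p/\log(1-p)+o(1)}\binom nk$ when $k/n\to p\in(0,1/2)$. Ellis, Kalai and Narayanan conjectured that a family defined by longest runs is extremal. Our results show that this family is optimal on the logarithmic scale, although we also show that the conjecture as stated is false.
\end{abstract}
\maketitle

\section{Introduction}
We call a family of sets \emph{intersecting} if no two of its members are disjoint. Write $[n]=\{1,2,\dots,n\}$, and let $\PN$ and $\NK$ denote the families of all subsets and of all $k$-element subsets of $[n]$. By the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}, an intersecting subfamily of $\NK$ with $k\le n/2$ has at most $\binom{n-1}{k-1}$ members, and for $k<n/2$ the extremal families consist of the sets through one point. This paper is about how much is lost when all the points are required to play the same role.

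A family $\A\subset\PN$ is \emph{symmetric} if the group $\Aut(\A)$ of permutations of $[n]$ that preserve $\A$ is transitive. In the 1970s, Babai asked for the value of
\[s(n,k)=\max\{|\A|:\A\subset\NK\text{ is symmetric and intersecting}\}\]
for $k\le n/2$. This is zero if $k\le\sqrt n$ and positive if $k\ge2\sqrt n$; in between, even its positivity is tied to open problems about projective planes and difference covers (see~\cite{EKN}). We measure the cost of symmetry by
\[D(n,k)=\log\left(\binom nk\Big/s(n,k)\right),\]
where logarithms are natural, and we study the following form of Babai's problem.

\begin{question}\label{q:main}
How does $D(n,k)$ grow with $n$ and $k$?
\end{question}

To describe what is known, it is convenient to set
\[p=\frac kn,\qquad \alpha=\alpha(p)=\frac{\log p}{\log(1-p)}\qquad\text{and}\qquad\kappa=\frac{k^2}{n\log n},\]
and to note that, uniformly for $0<p<1/2$,
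\begin{equation}\label{eq:alpha}
\alpha-1=\frac{\log((1-p)/p)}{\log(1/(1-p))}=\Theta\left(\frac{1-2p}{p}\log\frac1p\right).
\end{equation}

Ellis, Kalai and Narayanan~\cite{EKN} deduced from the Friedgut--Kalai sharp threshold theorem~\cite{FK} that $D(n,k)=\Omega((1-2p)\log n)$. For small $k$, a much better estimate is due to Kupavskii and Zakharov~\cite{KZ}, who proved that $D(n,k)=\Omega(1/p)$ when $n>2^{13}k\log_2(2k)$; their argument only needs all points to have the same degree. Keller, Lifshitz and Marcus~\cite{KLM} obtained a bound of the same order in a wider range and under a weaker hypothesis.

In the other direction, regard subsets of $\Z_n$ as cyclic strings of zeros and ones, and let $\F(n,k)$ consist of the $k$-element sets whose longest run of ones is strictly longer than their longest run of zeros. This family is symmetric and intersecting, and it is shown in~\cite[Lemma~3.1]{EKN} that
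\begin{equation}\label{eq:ekn}
\log\left(\binom nk\Big/|\F(n,k)|\right)\le(\alpha-1)\log n+O(\alpha)\qquad\text{for }\sqrt n\log n\le k\le n/2.
\end{equation}
These results give the order of $D(n,k)$ when $p$ is bounded away from zero. They leave an unbounded gap when $p\to0$, which is a factor of order $(\log n)^2$ when $k=n^{3/4}$, say.

Our first result closes this gap for all $n$ and $k$.

\begin{theorem}\label{thm:order}
There are universal constants $c,C>0$ such that for all $n,k\in\N$ with $k\le n/2$ and $s(n,k)>0$, we have
\[e^{-C\Phi}\binom nk\le s(n,k)\le e^{-c\Phi}\binom nk,\]
where
\[\Phi=1+\frac{n-2k}{k}\,\log\left(\frac nk\right)\log\left(2+\frac{k^2}{n\log n}\right).\]
\end{theorem}

In most of the range, we can also identify the constant in the exponent.

\begin{theorem}\label{thm:sharp}
Let $k=k(n)\le n/2$ and let $n\to\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
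\item If $k/\sqrt{n\log n}\to\infty$ and $(1-2p)\log n\to\infty$, then
\[D(n,k)=(1+o(1))\left(\frac{\log p}{\log(1-p)}-1\right)\log\left(\frac{k^2}{n\log n}\right),\]
and the same formula holds for $\log(\binom nk/|\F(n,k)|)$.
\item If $k/\sqrt{n\log n}\to0$ and $k/\sqrt n\to\infty$, then
\[D(n,k)=(1+o(1))\frac{n}{2k}\log\left(\frac nk\right).\]
\end{enumerate}
\end{theorem}

Thus $s(n,k)=n^{1-\alpha+o(1)}\binom nk$ when $p$ tends to a constant in $(0,1/2)$, and $D(n,k)\sim(1-a)(2a-1)n^{1-a}(\log n)^2$ when $k\sim n^a$ with $1/2<a<1$. The condition $(1-2p)\log n\to\infty$ only excludes the range in which $D(n,k)$ is bounded.

It was conjectured in~\cite{EKN} that $s(n,k)=|\F(n,k)|$ whenever $(1+\delta)\sqrt n\log n\le k\le n/2$ and $n$ is large in terms of $\delta>0$. Theorem~\ref{thm:sharp} confirms this on the logarithmic scale. The conjecture itself fails throughout its range, and it cannot be rescued by a constant factor.

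\begin{proposition}\label{prop:false}
If $2\sqrt n\le k\le n/2$, then $s(n,k)>|\F(n,k)|$. Moreover, $s(n,n/3)\ge|\F(n,n/3)|\log n$ for infinitely many $n$ divisible by $3$.
\end{proposition}

The paper is arranged as follows. We bound $s(n,k)$ from above in Section~\ref{s:ularge} when $k/n$ is bounded away from zero, and in Section~\ref{s:usmall} when $k=o(n)$. In Section~\ref{s:llarge}, we analyse $\F(n,k)$ and prove Theorem~\ref{thm:sharp}(i) and Proposition~\ref{prop:false}. Section~\ref{s:lsmall} contains a different construction for small $k$, which completes the proofs of both theorems. Some open problems are collected in Section~\ref{s:conc}.

\section{Upper bounds for large $k$}\label{s:ularge}
We start with some notation and two general inequalities. In this section, $p$ need not equal $k/n$.

A \emph{$p$-random} subset of a finite set contains each element independently with probability $p$; we write $\mu_p$ for its law and $\E_p$ for the corresponding expectation. For a set $y$, we let $y_\theta$ denote a $\theta$-random subset of $y$. For $p\le1/2$, a \emph{disjoint $p$-pair} is a pair $(X,X')$ of subsets of $[n]$ obtained by independently placing each element in $X$, in $X'$, or in neither, with probabilities $p$, $p$ and $1-2p$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

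A family is \emph{increasing} if it contains all supersets of its members, and $\A^\uparrow$ is the family of all supersets of members of $\A$. If $\A$ is symmetric and intersecting, then so is $\A^\uparrow$. By the local LYM inequality, the density of an increasing family $\F\subset\PN$ in $[n]^{(l)}$ is non-decreasing in $l$. Since $k$ is a median of $\Bi(n,k/n)$, it follows that for every $z\in[0,1]$,
\begin{equation}\label{eq:transfer}
\mu_z(\F)-\Prob(\Bi(n,z)>k)\le\frac{|\F\cap\NK|}{\binom nk}\le2\mu_{k/n}(\F).
\end{equation}

Our first tool says that if $\mu_p(\F)$ is not too small, then a somewhat denser random set can be completed to a member of $\F$ by adding a few points, and that the completion survives thinning with reasonable probability. It is a variant of Talagrand's concentration inequalities~\cite{Tal}, proved by his inductive method. Small completions of random sets are also central to the work on sunflowers and thresholds in~\cite{ALWZ,FKNP}.

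\begin{lemma}\label{lem:complete}
Let $0<p<q<1$, $p/q<\theta\le1$ and $M>0$, and put
\[\Lambda=1+\frac{q\theta-p}{p\theta(1-q)}.\]
Let $\F$ be a nonempty increasing family of subsets of a finite set $V$, and let $Y\subset V$ be $q$-random. With probability at least $1-e^{-M}/\mu_p(\F)$, there is a set $S\subset V$ such that
\[|S|\le M/\log\Lambda\qquad\text{and}\qquad\Prob(Y_\theta\cup S\in\F\mid Y)\ge e^{-M}.\]
\end{lemma}
\begin{proof}
For a non-negative increasing function $g$ on the subsets of $V$, define
\[Hg(y)=\max_{S\subset V}\Lambda^{-|S|}\,\E[g(y_\theta\cup S)].\]
We show that $\E_q[1/Hg]\le1/\E_p[g]$ whenever $g$ is not identically zero. The lemma then follows from Markov's inequality, with $g$ the indicator of $\F$.

We use induction on $|V|$, the case $V=\emptyset$ being trivial. Fix $v\in V$, and for $y\subset V\setminus\{v\}$ let $g_0(y)=g(y)$ and $g_1(y)=g(y\cup\{v\})$. Then
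\[Hg(y\cup\{v\})\ge H((1-\theta)g_0+\theta g_1)(y)\quad\text{and}\quad Hg(y)\ge\max\{Hg_0(y),Hg_1(y)/\Lambda\}.\]
Put $a=\E_p[g_0]$ and $b=\E_p[g_1]$, so that $0\le a\le b$ and $b>0$. By the inductive hypothesis, it suffices to check that
\[((1-p)a+pb)\left(\frac{q}{(1-\theta)a+\theta b}+\frac{1-q}{\max\{a,b/\Lambda\}}\right)\le1.\]
As $\theta>p$, the left-hand side increases with $a$ on $[0,b/\Lambda]$. We may therefore assume, after scaling, that $a=1$ and $b=1+u$ with $0\le u\le\Lambda-1$. The inequality now reads $(1+pu)(1+(1-q)\theta u)\le1+\theta u$, which holds by the definition of $\Lambda$.
\end{proof}

Our second tool is a hypercontractive inequality for thinning. One-sided noise operators of this kind have been studied before, for example in~\cite{AV,Lif}. What matters here is the exponent $\log q/\log p$, which is the source of the constant in Theorem~\ref{thm:sharp}(i). The proof follows the differentiation method of Gross~\cite{Gross}. For $r>1$ and $a,b\ge0$, write
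\[B_r(a,b)=a^r-b^r-rb^{r-1}(a-b).\]

\begin{lemma}\label{lem:hyper}
Let $V$ be a finite set and let $t,\beta\in(0,1]$. For each $j\in V$, let $0<p_j<q_j\le1/(1+t)$ satisfy $\log q_j/\log p_j\le\beta$. Let $Y$ contain each $j\in V$ independently with probability $q_j$, and let $X$ be obtained by keeping each $j\in Y$ independently with probability $p_j/q_j$. Then for every function $g$ from the subsets of $V$ to $[0,1]$,
\[\E\left[\E[g(X)\mid Y]^{1+t}\right]\le\E[g(X)]^{1+t(1-\beta)/(1+\beta t)}.\]
\end{lemma}
\begin{proof}
Since $g^{1+\beta t}\le g$, it is enough to prove that
\begin{equation}\label{eq:norms}
\|\E[g(X)\mid Y]\|_{1+t}\le\|g(X)\|_{1+\beta t}
\end{equation}
for all $g\ge0$. As $1+\beta t\le 1+t$, this inequality tensorises in the usual way by Minkowski's inequality, so we may assume that $V=\{j\}$. We drop the subscript $j$, and by monotonicity of norms and continuity, we may also assume that $\beta=\log q/\log p$ and $g>0$.

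Let $a=g(\emptyset)$, and for $z\in[p,q]$ put
\[b=a+\frac pz(g(\{j\})-a),\qquad r=1+t\,\frac{\log q}{\log z},\qquad N=(1-z)a^r+zb^r.\]
The left and right sides of~\eqref{eq:norms} are the values of $N^{1/r}$ at $z=q$ and $z=p$. We have $db/dz=-(b-a)/z$, so with $r$ held fixed,
\begin{equation}\label{eq:deriv}
\frac{\partial}{\partial z}\left((1-z)a^r+zb^r\right)=-B_r(a,b).
\end{equation}
Since $dr/dz=(r-1)/(z\log(1/z))$, we obtain
\[\frac{d}{dz}\frac{\log N}{r}=\frac1{rN}\left(\frac{r-1}{rz\log(1/z)}\Ent-B_r(a,b)\right),\]
where $\Ent=(1-z)a^r\log a^r+zb^r\log b^r-N\log N$. We must show that this derivative is not positive. By homogeneity, we may take $b=1$; writing $u=a^r$, so that $N=(1-z)u+z$, our task is to show that
\[\psi(u)=z\log(1/z)\,\frac{r}{r-1}\left(u-1-r(u^{1/r}-1)\right)-(1-z)u\log u+N\log N\]
is non-negative. We have $\psi(1)=\psi'(1)=0$ and
\[\psi''(u)=\frac zu\left(u^{1/r-1}\log(1/z)-\frac{1-z}{N}\right).\]
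For $u\ge1$, the AM--GM inequality and the bound $z\le1/(1+t)\le1/r$ give $N\ge u^{1-z}\ge u^{1-1/r}$. As $\log(1/z)\ge1-z$, we get $\psi''\ge0$, and hence $\psi\ge0$, on $[1,\infty)$.

For $u\le1$, we compare $\psi$ with
\[\phi(u)=z\log(1/z)(u\log u-u+1)-(1-z)u\log u+N\log N.\]
Here $\phi(0)=\phi(1)=\phi'(1)=0$ and $\phi''(u)=(z/u)(\log(1/z)-(1-z)/N)\le\psi''(u)$, so $\psi\ge\phi$ on $(0,1]$. Since $u\phi''(u)$ is increasing, there is a $u_0$ such that $\phi$ is concave on $[0,u_0]$ and convex on $[u_0,1]$. Convexity gives $\phi\ge0$ on $[u_0,1]$, and concavity then gives $\phi\ge0$ on $[0,u_0]$.
\end{proof}

Following Kahn, Kalai and Linial~\cite{KKL}, we apply hypercontractivity to discrete derivatives. This yields the sharp threshold statement that we use in place of the Friedgut--Kalai theorem; see~\cite{Ros} for earlier work on the constant in that theorem.

\begin{lemma}\label{lem:threshold}
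Fix $\eta\in(0,1)$. Let $p=p(n)$ and $q=q(n)$ be bounded away from $0$ and $1$, with $(q-p)\log n\to\infty$. Let $\F\subset\PN$ be symmetric and increasing, and suppose that $\mu=\mu_p(\F)$ satisfies
\[\log\frac1\mu\le(1-\eta)\left(\frac{\log p}{\log q}-1\right)\log n\qquad\text{and}\qquad\frac{d}{dp}\mu_p(\F)=O(\mu\log n).\]
If $Y\subset[n]$ is $q$-random, then with high probability $\Prob(Y_{p/q}\in\F\mid Y)\ge\mu/2$.
\end{lemma}
\begin{proof}
We may assume that $\F\ne\PN$. Put $q^*=(1+q)/2$, fix a constant $t\in(0,\eta]$ with $q^*\le1/(1+t)$ for all $n$, and let $r=1+t$. Let $f$ be the indicator of $\F$ and let $g_i(x)=f(x\cup\{i\})-f(x\setminus\{i\})$. By symmetry and the Margulis--Russo formula, $I=\E_p[g_i]$ does not depend on $i$, and
\begin{equation}\label{eq:influence}
I=\frac1n\,\frac{d}{dp}\mu_p(\F)=O\left(\frac{\mu\log n}{n}\right).
\end{equation}

For $z\in[q,1]$, set $F_z(y)=\E[f(y_{p/z})]$ and $G_{i,z}(y)=\E[g_i(y_{p/z})]$. Then $F_z(y\cup\{i\})-F_z(y\setminus\{i\})=(p/z)G_{i,z}(y)$. Also, for $0\le a\le b$, since $r\le2$,
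\[B_r(a,b)=\int_a^br(b^{r-1}-u^{r-1})\,du\le\int_a^br(b-u)^{r-1}\,du=(b-a)^r.\]
Applying~\eqref{eq:deriv} in each coordinate, we deduce that
\begin{equation}\label{eq:dissipation}
-\frac{d}{dz}\E_z[F_z^r]=\sum_{i=1}^n\E_z\left[B_r(F_z(y\setminus\{i\}),F_z(y\cup\{i\}))\right]\le\sum_{i=1}^n\E_z[G_{i,z}^r].
\end{equation}
Write $\beta(z)=\log z/\log p$ and $\xi(z)=(1-\beta(z))/(1+t\beta(z))$, and let $\xi=\xi(q)$. The derivative of $\xi(z)$ is bounded below by a positive constant, and $I\le n^{-1/2}$ for large $n$. Hence, for $q\le z\le q^*$, Lemma~\ref{lem:hyper} gives
\[\E_z[G_{i,z}^r]\le I^{1+t\xi(z)}\le I^{1+t\xi}\,n^{-c(z-q)}\]
for some constant $c>0$. For $z>q^*$, Jensen's inequality shows that $\E_z[G_{i,z}^r]$ is at most its value at $q^*$. As $\E_1[F_1^r]=\mu^r$, integrating~\eqref{eq:dissipation} over $[q,1]$ and using~\eqref{eq:influence} yields
\[\E_q[(F_q/\mu)^r]-1=O\left(\frac{nI^{1+t\xi}}{\mu^r\log n}\right)=O\left((I^\xi/\mu)^t\right).\]
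Now $(1-\xi)(1/\beta(q)-1)=(1+t)\xi$, so by~\eqref{eq:influence} and our assumption on $\mu$,
\begin{align*}
\log(I^\xi/\mu)&\le(1-\xi)\log(1/\mu)-(1-o(1))\xi\log n\\
&\le((1+t)(1-\eta)-1+o(1))\,\xi\log n.
\end{align*}
This tends to $-\infty$, because $t\le\eta$ and $\xi=\Omega(q-p)$. Since $\E_q[F_q]=\mu$, we conclude that $\E_q[B_r(F_q/\mu,1)]\to0$. The function $B_r(\cdot,1)$ is non-negative, and is bounded away from zero on $[0,1/2]$, so the lemma follows.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{prop:dense}
Let $p=p(n)<1/2$ be bounded away from zero, with $(1-2p)\log n\to\infty$. Every symmetric, increasing, intersecting family $\F\subset\PN$ satisfies
\[\log(1/\mu_p(\F))\ge(1-o(1))(\alpha(p)-1)\log n.\]
\end{proposition}

Here is the plan. If $\F$ is too large, then the lemmas above allow us to complete each half of a random disjoint pair to a member of $\F$, using a few points from outside the other half. The only remaining obstacle is that the two completions might meet. By symmetry, no given point is likely to be used in a completion, and after a little sprinkling this stays true even conditionally on the pair. This lets us choose one completion to avoid the other.

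\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Let $\omega=(1-2p)\log n$. Suppose that for some fixed $\eta\in(0,1/2)$ and infinitely many $n$, we have $\mu_p(\F)\ge e^{-L}$, where $L=(1-2\eta)(\alpha-1)\log n$. By~\eqref{eq:alpha}, $L=\Theta(\omega)$. Let $\gamma\in(0,1/10)$ be a small constant, and put
\[h=\gamma(1-2p),\qquad p_2=p+2h,\qquad p_3=p+3h,\qquad q=1-p-5h\]
and $m=2L/\log(1+\gamma)=\Theta(\omega)$.

\begin{claim}\label{claim:avoid}
With high probability, a disjoint $p_3$-pair $(X,X')$ has the following property: for every $Z\subset[n]$ with $|Z|\le m$, there is a set $S$ disjoint from $X'\cup Z$ such that $|S|\le m$ and $X\cup S\in\F$.
\end{claim}
\begin{proof}
By the mean value theorem, the derivative of $z\mapsto\log\mu_z(\F)$ is at most $L/h=O(\log n)$ at some $p_1\in[p,p+h]$. Moreover,
\[\frac{\log p_1}{\log q}-1=\frac{\log(q/p_1)}{\log(1/q)}\ge(1-O(\gamma))(\alpha-1),\]
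with an implied constant that depends only on the lower bound for $p$. So if $\gamma$ is small enough, Lemma~\ref{lem:threshold} applies to $p_1$ and $q$. Define
\[\rho_2=\frac{q-p_2}{1-p_2}=\frac{(1-7\gamma)(1-2p)}{1-p_2},\qquad\rho_3=\frac{1-2p_3}{1-p_3}=\frac{(1-6\gamma)(1-2p)}{1-p_3}.\]

Let $X^-$ and $R^-$ be independent $p_2$-random and $\rho_2$-random subsets of $[n]$. Then $Y=X^-\cup R^-$ is $q$-random, and given $Y$, the set $X^-$ is a $(p_2/q)$-random subset of $Y$. With high probability, $\Prob(Y_{p_1/q}\in\F\mid Y)\ge e^{-L}/2$. For each such $Y$, apply Lemma~\ref{lem:complete} on the ground set $Y$, with densities $p_1/q$ and $p_2/q$, with $\theta=1$, and with $M=2L$. Here
\[\Lambda=1+\frac{q(p_2-p_1)}{p_1(q-p_2)}\ge1+\gamma.\]
Thus with high probability there is a set $S\subset Y$ with $|S|\le m$ and $X^-\cup S\in\F$; call this event $E$. If $E$ holds, choose $S$ uniformly from among such sets, and otherwise put $S=\emptyset$. The law of $S$ is invariant under $\Aut(\F)$, so $\Prob(i\in S)\le m/n$ for every $i$.

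Next, enlarge $X^-$ and $R^-$ by independent random sets, so as to obtain a $p_3$-random set $X$ and an independent $\rho_3$-random set $R$. With $X'=[n]\setminus(X\cup R)$, the pair $(X,X')$ is a disjoint $p_3$-pair, and $S\cap X'=\emptyset$. Let $\pi_i=\Prob(i\in S\mid X,R)$. We have $p_3,\rho_3\le1-p\le1/(1+p)$, as well as
\[1-\frac{\log p_3}{\log p_2}=\Omega(h)\qquad\text{and}\qquad1-\frac{\log\rho_3}{\log\rho_2}\ge\frac{\log(1+\gamma)}{\log(1/\rho_2)}\ge\rho_2\log(1+\gamma)=\Omega(h).\]
We may therefore apply Lemma~\ref{lem:hyper} on $2n$ coordinates, with $t=p$ and $1-\beta=\Omega(h)$, to the function $\Prob(i\in S\mid X^-,R^-)$. Since $m=O(\log n)$, this gives
\[\sum_{i=1}^n\E[\pi_i^{1+p}]\le n(m/n)^{1+\Omega(h)}=me^{-\Omega(\omega)}.\]
As $m=\Theta(\omega)$ and $\omega\to\infty$, Markov's inequality shows that with high probability $\pi_i\le1/(3m)$ for all $i$. With high probability, we also have $\Prob(E\mid X,R)\ge1/2$. Fix $X$ and $R$ with both properties. For any $Z$ with $|Z|\le m$, the conditional probability that $E$ holds and $S\cap Z=\emptyset$ is at least $1/2-1/3$, so a suitable set $S$ exists.
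\end{proof}

Since $(X,X')$ and $(X',X)$ have the same law, for large $n$ there is an outcome in which both have the property in Claim~\ref{claim:avoid}. Choose $S'$ disjoint from $X$ with $|S'|\le m$ and $X'\cup S'\in\F$, and then choose $S$ disjoint from $X'\cup S'$ with $X\cup S\in\F$. These two members of $\F$ are disjoint, a contradiction.
\end{proof}

\section{Upper bounds for small $k$}\label{s:usmall}
From now on, $p=k/n$ and $\lambda=\log(1/p)$. We shall repeatedly use the identity
\begin{equation}\label{eq:scales}
2\lambda+\log\kappa=\log n-\log\log n.
\end{equation}
Our aim in this section is to prove the following.

\begin{proposition}\label{prop:sparse}
Suppose that $k=o(n)$ and $s(n,k)>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\kappa=O(1)$, then $D(n,k)\ge(1/2-o(1))\lambda/p$.
\item If $\kappa\to\infty$, then $D(n,k)\ge(1-o(1))(\lambda/p)\log\kappa$.
\end{enumerate}
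\end{proposition}

Two further tools are required. The first is a special case of Finner's generalisation~\cite{Fin} of H\"older's inequality.

\begin{theorem}\label{thm:finner}
Let $X$ be a $\theta$-random subset of a finite set $V$. For finitely many indices $j$, let $E_j$ be an event determined by $X\cap V_j$, where $\emptyset\ne V_j\subset V$, and let $c_j>0$. If $\sum_{j:i\in V_j}c_j\le1$ for all $i\in V$, then $\Prob(\bigcap_jE_j)\le\prod_j\Prob(E_j)^{c_j}$. \qed
\end{theorem}

The second says that the two halves of a sparse disjoint pair are nearly independent. It is a hypercontractive estimate of the type studied by Ahlswede and G\'acs~\cite{AG}.

\begin{lemma}\label{lem:pair}
If $(W,W')$ is a disjoint $w$-pair with $0<w\le1/4$, then for all $f,g\colon\PN\to[0,1]$,
\[\E[f(W)g(W')]\le(\E_w[f]\,\E_w[g])^{1-\sqrt w}.\]
\end{lemma}
\begin{proof}
Define $r$ by $1/r=1-\sqrt w$. It suffices to show that $\E[f(W)g(W')]\le\|f\|_r\|g\|_r$ for all $f,g\ge0$, the norms being taken with respect to $\mu_w$. Integrating out one coordinate at a time reduces this to the case $n=1$. Normalise so that $\E_w[f]=\E_w[g]=1$, and let $a=wf(\{1\})$ and $b=wg(\{1\})$, both of which lie in $[0,1]$. Then
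\[\E[f(W)g(W')]=1+\frac{(a-w)(w-b)}{(1-w)^2}.\]
Both norms are at least $1$, so we may assume that $a>w>b$. By Jensen's inequality, $\log\|f\|_r\ge(1-1/r)\E_w[f\log f]=\sqrt w\,d(a)$, where
\[d(u)=u\log\frac uw+(1-u)\log\frac{1-u}{1-w},\]
and similarly for $g$. Now $d(w)=d'(w)=0$, while $d''(u)=1/(u(1-u))$ is at least $4$ everywhere and at least $1/w$ for $u\le w$. Hence
\[\log(\|f\|_r\|g\|_r)\ge\sqrt w\left(2(a-w)^2+\frac{(w-b)^2}{2w}\right)\ge2(a-w)(w-b),\]
which is enough because $(1-w)^{-2}<2$.
\end{proof}

We again complete both halves of a disjoint pair, but now at a density $w$ much larger than $p$, which makes the completions very small. As the family is intersecting, deleting one completion must often spoil the other half. This produces many well-spread sets that a thinned copy of that half has to meet, and Theorem~\ref{thm:finner} shows that meeting them all is too unlikely.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
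Let $\A\subset\NK$ be a symmetric intersecting family of size $s(n,k)$, let $\F=\A^\uparrow$, and define $L$ and $\tau$ by
\[L=\tau\lambda/p=\max\{D(n,k)+\log2,\ \lambda/(4p)\}.\]
Then $\mu_p(\F)\ge e^{-L}$ by~\eqref{eq:transfer}. It suffices to show that $\tau\ge1/2-o(1)$ in case (a), and that $\tau\ge(1-o(1))\log\kappa$ in case (b). Fix a small constant $\gamma\in(0,1)$ and put
\[w=\lambda^{-4},\qquad\theta=\frac{(1+\gamma)p}{w},\qquad m=\frac{(1+2\gamma)\tau}{p},\qquad\delta=\frac mn\,n^{3\sqrt w}.\]
Note that $w,\theta\to0$ and $wm\to\infty$.

Call $S$ a \emph{completion} of a set $y$ if $|S|\le m$ and $\Prob(y_\theta\cup S\in\F)\ge e^{-2L}$. Apply Lemma~\ref{lem:complete} with $q=w$ and $M=(1+\gamma)L$. As $\log\Lambda\ge\log(\gamma/\theta)=(1-o(1))\lambda$, a $w$-random set has a completion with high probability.

Let $(W,W')$ be a disjoint $w$-pair. Given this pair, independently choose uniformly random completions $S$ of $W$ and $S'$ of $W'$, using the empty set if there is no completion. By symmetry, $\Prob(i\in S')\le m/n$ for all $i$. Let $\pi_i=\Prob(i\in S'\mid W)=\Prob(i\in S'\mid W,S)$ and $\varepsilon_i=\Prob(\pi_i>\delta)$. Lemma~\ref{lem:pair}, applied to the indicator of $\{\pi_i>\delta\}$ and to $\Prob(i\in S'\mid W')$, gives
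\[\delta\varepsilon_i\le(\varepsilon_im/n)^{1-\sqrt w},\]
so that $\varepsilon_i\le n^{-2}$. Thus, with high probability, $\pi_i\le\delta$ for all $i$. Also, given $W'$ and $S'$, the set $W$ is a $(w/(1-w))$-random subset of $[n]\setminus W'$, so by Chebyshev's inequality $|S'\cap W|\le(1+\gamma)wm$ with high probability.

The sets $(W\cup S)\setminus S'$ and $(W'\cup S')\setminus S$ are disjoint and have the same law, so the first lies outside $\F$ with probability at least $1/2$. By averaging, we may therefore fix values of $W$ and $S$ such that $S$ is a completion of $W$, such that $\pi_i\le\delta$ for all $i$, and such that the event
\[E=\{(W\cup S)\setminus S'\notin\F\ \text{ and }\ |S'\cap W|\le(1+\gamma)wm\}\]
has conditional probability at least $1/2-o(1)$. All probabilities below are conditional on these values.

Suppose first that $\kappa=O(1)$. Then $\lambda=\Omega(\log n)$ by~\eqref{eq:scales}, so $n^{3\sqrt w}=1+o(1)$. The set $W\cup S$ lies in $\F$, so it contains some $x\in\A$, and $S'$ meets $x$ whenever $E$ holds. Hence
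\[1/2-o(1)\le k\delta=(1+2\gamma+o(1))\tau.\]
As $\gamma$ was arbitrary, this proves (a).

Now suppose that $\kappa\to\infty$, and that $\tau\le(1-\eta)\log\kappa$ for some fixed $\eta>0$ and infinitely many $n$. By~\eqref{eq:scales}, $n^{3\sqrt w}=\exp(3\lambda^{-2}\log n)=\kappa^{o(1)}$. Since $np^2=\kappa\log n$ and $\lambda\le\log n$, it follows that
\begin{equation}\label{eq:Ldelta}
L\delta=\frac{(1+2\gamma)\tau^2\lambda}{np^2}\,\kappa^{o(1)}\le\kappa^{-1+o(1)}.
\end{equation}
In particular, $\Prob(S'\cap S\ne\emptyset)\le m\delta\le L\delta=o(1)$, so the event $E'=E\cap\{S'\cap S=\emptyset\}$ has probability at least $1/3$ for large $n$. Let $V_1,V_2,\dots$ be the values that $S'\cap W$ takes with positive probability on $E'$, and put
\[c_j=\Prob(S'\cap W=V_j\mid E')/(3\delta).\]
Then $\sum_jc_j=1/(3\delta)$, and $\sum_{j:i\in V_j}c_j\le1$ for every $i$.

Every $x\subset W$ with $x\cup S\in\F$ meets every $V_j$. Indeed, otherwise $x\cup S\subset(W\cup S)\setminus S'$ for some outcome in $E'$, which is impossible as $\F$ is increasing. In particular, the sets $V_j$ are nonempty. Since $S$ is a completion of $W$, Theorem~\ref{thm:finner} now gives
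\[e^{-2L}\le\Prob(W_\theta\cap V_j\ne\emptyset\text{ for all }j)\le\exp\left(-\frac{(1-\theta)^{(1+\gamma)wm}}{3\delta}\right).\]
If $\gamma$ is small enough in terms of $\eta$, we conclude that
\[6L\delta\ge\exp\left(-(1+o(1))(1+\gamma)^2(1+2\gamma)\tau\right)\ge\kappa^{-1+\eta/2}\]
for large $n$. This contradicts~\eqref{eq:Ldelta} and proves (b).
\end{proof}

\section{Lower bounds for large $k$}\label{s:llarge}
In this section, we show that $\F(n,k)$ matches our upper bounds when $\kappa\to\infty$. Let $\R$ be the family of all subsets of $\Z_n$ whose longest run of ones is longer than their longest run of zeros. This family is increasing, and its $k$-element members form $\F(n,k)$. For $k=o(n)$, we need to replace $\log n$ by $\log\kappa$ in~\eqref{eq:ekn}.

\begin{lemma}\label{lem:runs}
If $p\to0$ and $\kappa\to\infty$, then
\[|\F(n,k)|\ge\exp\left(-(1+o(1))(\lambda/p)\log\kappa\right)\binom nk.\]
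\end{lemma}
\begin{proof}
Note first that $(\lambda/p)\log\kappa\le(k/\kappa)\log\kappa=o(k)$. Fix $\gamma\in(0,1)$, and let $z=(1-\gamma)p$, $c=\lceil1/p\rceil$, $d=\lceil(\log\kappa)/z\rceil$ and $l=c+d$. Choose at most $k$ intervals of length $d$ in $\Z_n$ whose consecutive starting points are at most $c$ apart. Every interval of length $l$ contains one of them. So a set that meets all the chosen intervals, and contains a fixed interval of length $l$, belongs to $\R$. Increasing events are positively correlated under $\mu_z$ by Harris's inequality~\cite{Har}, so
\[\mu_z(\R)\ge z^l\left(1-(1-z)^d\right)^k\ge z^l(1-1/\kappa)^k.\]
By~\eqref{eq:scales}, we have $k/\kappa=(\log n)/p=o((\lambda/p)\log\kappa)$. Therefore
\[\mu_z(\R)\ge\exp\left(-\frac{1+o(1)}{1-\gamma}\cdot\frac\lambda p\log\kappa\right)=e^{-o(k)}.\]
On the other hand, $\Prob(\Bi(n,z)>k)=e^{-\Omega(k)}$ by the Chernoff bound. Since $\gamma$ was arbitrary, the lemma follows from~\eqref{eq:transfer}.
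\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Recall that $|\F(n,k)|\le s(n,k)$. By passing to subsequences, we may assume that $p$ is bounded away from zero or that $p\to0$. In the first case, $\log\kappa\sim\log n$, $\alpha=O(1)$ and $(\alpha-1)\log n\to\infty$, so the result follows from Proposition~\ref{prop:dense}, \eqref{eq:transfer} and~\eqref{eq:ekn}. In the second, $\alpha-1\sim\lambda/p$, and it follows from Proposition~\ref{prop:sparse}(b) and Lemma~\ref{lem:runs}.
\end{proof}

We next show that $\F(n,k)$ is nevertheless not extremal. The second construction below is based on the tribes of Ben-Or and Linial~\cite{BL}.

\begin{proof}[Proof of Proposition~\ref{prop:false}]
Let $2\sqrt n\le k\le n/2$, so that $k\ge8$. Put $l=\lceil k/2\rceil+1$ and $j=k-l\ge3$. Then $j\le n-k-l\le j(l-1)$, so there is a cyclic string of length $n$ with $k$ ones of the form
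\[x=1^l\,0^l\,1\,0^{a_1}\,1\,0^{a_2}\cdots1\,0^{a_j},\qquad1\le a_1,\dots,a_j\le l-1.\]
Clearly $x\notin\F(n,k)$. A set disjoint from a rotation of $x$ has a run of at least $l$ zeros and no run of more than $l$ ones, so it is not in $\F(n,k)$. If $x$ and $x+a$ were disjoint, then the long run of ones of each would coincide with the long run of zeros of the other. This would give $a\equiv l\equiv-a\pmod n$, which is impossible as $0<2l<n$. Adding the rotations of $x$ to $\F(n,k)$ therefore gives a larger symmetric intersecting family.

For the second assertion, let $k=n/3$, so that $\alpha=\log3/\log(3/2)>2$. We first bound $\mu_{1/3}(\R)$. Let $l_0=\lceil\log_{3/2}n\rceil$. A run of $l_0$ ones appears with probability at most $n3^{-l_0}$. For $l<l_0$, an interval of length $2l$ contains the string $10^l$ with probability $(l/3)(2/3)^l$, and there are $\Omega(n/l)$ disjoint intervals of this length outside any given run of $l$ ones. Summing over the length of the longest run of ones, we get
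\[\mu_{1/3}(\R)\le n3^{-l_0}+\sum_{l=1}^{l_0-1}n3^{-l}\exp\left(-\Omega(n(2/3)^l)\right)=O(n3^{-l_0})=O(n^{1-\alpha}).\]
By~\eqref{eq:transfer}, $|\F(n,k)|=O(n^{1-\alpha})\binom nk$.

Now let $l$ be large, let $N=3\lfloor(3/2)^l/12\rfloor$ and $n=Nl$, and split $[n]$ into $N$ blocks of size $l$. The $k$-element sets that contain some block and meet every block form a symmetric intersecting family. A uniformly random $k$-element set contains a given block with probability $(1+o(1))3^{-l}$. Conditionally on this, the probability that it contains or misses some other block is at most $N(3^{-l}+(1+o(1))(2/3)^l)\le1/2$. Hence
\[s(n,k)\Big/\binom nk=\Omega(N3^{-l})=\Omega(N^{1-\alpha})=\Omega\left(n^{1-\alpha}(\log n)^{\alpha-1}\right),\]
and the assertion follows since $\alpha-1>1$.
\end{proof}

\section{Lower bounds for small $k$}\label{s:lsmall}
A member of $\F(n,k)$ contains an interval and meets every other interval of the same length. It is in fact enough to meet half of them, much as it is enough for the differences of a set to cover $\{1,\dots,\lfloor n/2\rfloor\}$ in the difference cover constructions of~\cite{EKN}. For small $k$, this saving affects the leading term.

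\begin{lemma}\label{lem:half}
Fix $\gamma\in(0,1/4)$. If $p\to0$ and $k/\sqrt n\to\infty$, then
\[D(n,k)\le(1/2+2\gamma)\lambda/p+k\log(e/\gamma)\]
for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Let $c=\lceil\gamma/p\rceil$, $d=\lceil(1+\gamma)/(2p)\rceil$, $l=c+d$ and $J=\lceil n/(2d)\rceil$. Since $l=o(k)$ and $J\le k/(1+\gamma)+1$, we have $l+J\le k$ for large $n$. For $a\in\Z_n$, write $I_a=\{a+1,\dots,a+l\}$. Let $\A$ consist of the $k$-element sets $x\subset\Z_n$ such that, for some $a$, the set $x$ contains $I_a$ and meets $I_{a+b}$ for every integer $0\le b\le n/2$. This family is invariant under rotations. It is intersecting because, for any $a$ and $a'$, one of $a-a'$ and $a'-a$ is congruent to an integer in $[0,n/2]$.

For $0\le j<J$, let $C_j=\{l+jd+1,\dots,l+jd+c\}$. These sets and $I_0$ are pairwise disjoint, and at least $n/4$ points lie outside all of them. Each $I_b$ with $0\le b\le n/2$ either meets $I_0$ or contains $C_j$ for $j=\lceil(b-l)/d\rceil$. We therefore obtain a member of $\A$ by taking $I_0$, one point from each $C_j$, and any $k-l-J$ of the outside points. Thus
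\[|\A|\ge c^J\binom{\lceil n/4\rceil}{k-l-J}\ge(\gamma/p)^{k-l}.\]
As $\binom nk\le(e/p)^k$, we get $D(n,k)\le l\lambda+k\log(e/\gamma)$, and the lemma follows.
\end{proof}

We now have everything needed to finish the proofs of our theorems. By~\eqref{eq:scales},
\begin{equation}\label{eq:smallk}
k=\kappa(\log n)/p=O(\kappa\lambda/p)\qquad\text{whenever }\kappa=O(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Here $k=o(\lambda/p)$ by~\eqref{eq:smallk}, so the result follows from Proposition~\ref{prop:sparse}(a) and from Lemma~\ref{lem:half} with $\gamma$ arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By the Erd\H{o}s--Ko--Rado theorem, $D(n,k)\ge\log2$, so $D(n,k)/\Phi$ is positive and finite for every pair under consideration. If the theorem were false, this ratio would tend to $0$ or $\infty$ along a sequence of pairs with $n\to\infty$. After passing to a subsequence, one of the following three cases holds.

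If $(1-2p)\log n$ is bounded, then $\Phi=\Theta(1)$, and $D(n,k)=\Theta(1)$ by~\eqref{eq:alpha} and~\eqref{eq:ekn}.

If $(1-2p)\log n\to\infty$ and $\kappa\to\infty$, then $D(n,k)=\Theta(\Phi)$ by Theorem~\ref{thm:sharp}(i) and~\eqref{eq:alpha}.

If $\kappa$ is bounded, then $\Phi=\Theta(\lambda/p)$, and $D(n,k)=\Omega(\Phi)$ by Proposition~\ref{prop:sparse}(a). We may assume further that $k/\sqrt n$ either tends to infinity or is bounded. In the former case, $D(n,k)=O(\Phi)$ by Lemma~\ref{lem:half} and~\eqref{eq:smallk}. In the latter, $k=O(1/p)$, and $s(n,k)\ge1$ gives $D(n,k)\le k\log(e/p)=O(\Phi)$.

Each case contradicts the choice of the sequence.
\end{proof}

\section{Conclusion}\label{s:conc}
Theorem~\ref{thm:order} answers Question~\ref{q:main} up to a constant factor everywhere, but there are three windows in which we have not determined the constant: $k=\Theta(\sqrt n)$, $k=\Theta(\sqrt{n\log n})$ and $k=n/2-O(n/\log n)$. The first contains the existence problem discussed in~\cite{EKN}. In the second, where the two formulae of Theorem~\ref{thm:sharp} meet, we suspect that the constant depends on the divisors of $n$, since disjoint blocks seem to be cheaper to meet than overlapping intervals.

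It would also be good to understand the factor $n^{o(1)}$ that remains when $k/n$ is a constant $p<1/2$. The proof of Proposition~\ref{prop:false} suggests the following question: is it true that
\[s(n,k)=O\left(\left(\frac{n}{\log n}\right)^{1-\alpha(p)}\right)\binom nk\]
in this regime? Blocks are unavailable when $n$ is prime, and we do not know whether $\F(n,k)$ is within a constant factor of optimal in that case.

\end{document}
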